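\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\dd{\mathrm{d}}

\begin{document}

\title{Multiplicity of the first eigenvalue on genus 2 hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the first positive eigenvalue of the Laplacian on a closed hyperbolic surface of genus $2$ has multiplicity at most $4$. The best previous bound, due to Fortier Bourque and Petri, was $6$, and the Bolza surface has multiplicity $3$. Our bound follows from a sharp statement about the hyperelliptic involution: at most one eigenvalue of the anti-invariant spectrum is less than or equal to the first positive eigenvalue of the invariant spectrum. The proof turns anti-invariant functions into invariant $1$-forms and uses no numerical computation. For hyperelliptic surfaces of genus $g$, it gives the bound $g+2$.
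\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a closed connected oriented hyperbolic surface of genus $g\ge2$, and let
$$0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$$
be the spectrum of its Laplacian. Denote by $E$ the space of real eigenfunctions with eigenvalue $\lambda_1$, and set $m_1(X)=\dim E$. We ask how large $m_1(X)$ can be in the first case, $g=2$.

Bounds that depend only on the genus and hold for every metric go back to Cheng \cite{Cheng} and Besson \cite{Besson}. S\'evennec's bound $2g+3$ (see \cite{Sevennec}) gives $7$ in genus $2$. For hyperbolic metrics, Fortier Bourque and Petri \cite{FBP} combined topological arguments with the Selberg trace formula and certified computations. They proved that the maximum of $m_1$ in genus $3$ is $8$, and that the maximum in genus $2$ lies between $3$ and $6$. The lower bound comes from the Bolza surface. We prove in Theorem \ref{ThmMain} that
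$$m_1(X)\le 4\qquad\text{for every closed hyperbolic surface $X$ of genus $2$.}$$
The maximum in genus $2$ is therefore $3$ or $4$. We do not decide between these two values.

{\bf Even and odd eigenfunctions.}
A surface of genus $2$ has a hyperelliptic involution $\iota$, which is an isometry with quotient a sphere. The first eigenspace splits as $E=E^+\oplus E^-$ into even (invariant) and odd (anti-invariant) functions. Even functions descend to the sphere, where Cheng's argument gives $\dim E^+\le3$. The difficulty lies in the odd part. Let $\lambda^+$ be the smallest positive eigenvalue with an even eigenfunction. Our main step, Theorem \ref{ThmOdd}, states that \emph{in genus $2$ the odd spectrum has at most one eigenvalue in $(0,\lambda^+]$, counted with multiplicity}. In particular $\dim E^-\le1$. The bounds are collected in Table \ref{TableBounds}.

\begin{table}[h]
\begin{tabular}{|c|c|l|c|}
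\hline
 & genus $2$ & attained by & hyperelliptic, genus $g$\\
\hline
$\dim E^+$ & $\le3$ & the Bolza surface & $\le 3$\\
$\dim E^-$ & $\le1$ & the surfaces of Remark \ref{RemSharp} & $\le g-1$\\
$m_1(X)$ & $\le4$ & no example known & $\le g+2$\\
\hline
\end{tabular}
\medskip
\caption{Bounds for the first eigenspace.}\label{TableBounds}
\end{table}

{\bf From functions to $1$-forms.}
Otal \cite{Otal} and Otal--Rosas \cite{OR} bound the number of eigenvalues in $(0,\frac14]$ by using the fact that discs and annuli in a hyperbolic surface have first Dirichlet eigenvalue greater than $\frac14$. Above $\frac14$ this gives no information. In Section \ref{SecForms} we find a replacement which works for odd functions up to $\lambda^+$, whatever its size. A disc or an annulus carries a $1$-form $e$ with $|e|=1$ and $|\nabla e|<1$. Since the curvature is $-1$, Bochner's formula shows that multiplying a function by $e$ strictly lowers its Rayleigh quotient. Starting from an odd function, we can arrange that the resulting $1$-form is even. It is then orthogonal to all harmonic forms, because the quotient is a sphere, and so it gives an upper bound for $\lambda^+$.

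Testing the Laplacian on $1$-forms with functions times a unit field is an idea used by Rohleder \cite{Rohleder} to compare Neumann and Dirichlet eigenvalues of plane domains. See also Hua--M\"unch--Zhang \cite{HMZ} for domains in curved surfaces.

{\bf Counting odd eigenvalues.}
It follows that an odd function with Rayleigh quotient at most $\lambda^+$ has a nodal domain whose image in the sphere separates the branch points into at least three groups. In Section \ref{SecSpaces} we attach homology classes to such a domain, and these classes distinguish the function from its negative. In genus $2$ they are locally constant, which leaves room for only one dimension. In higher genus we use the Borsuk--Ulam theorem, following \cite{Sevennec,Otal,OR}.

{\bf Consequences.}
Section \ref{SecApplication} contains the bounds of Table \ref{TableBounds}. We also obtain the exact maximum, which is $3$, among genus $2$ surfaces that have an isometry with square $\iota$.

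\section{Preliminaries on eigenfunctions}

All functions and differential forms are real-valued. Integrals are taken with respect to hyperbolic area.

\subsection{Nodal domains}

A \emph{nodal domain} of a continuous function $f$ on $X$ is a connected component of $\{f\neq0\}$. We use two classical facts (see \cite{Cheng}).
\begin{itemize}
\item[(N1)] (Courant's theorem.) If $f\in E\setminus\{0\}$, then the sets $\{f>0\}$ and $\{f<0\}$ are non-empty and connected.
\item[(N2)] Suppose that a non-zero eigenfunction vanishes to order $k\ge1$ at $x$. Then near $x$ its zero set consists of $2k$ arcs issuing from $x$, and its sign alternates on the $2k$ sectors between them.
\end{itemize}
A connected open set $D\subset X$ is called \emph{elementary} if the image of $\pi_1(D)\to\pi_1(X)$ is abelian. Recall that an abelian subgroup of $\pi_1(X)$ is trivial or infinite cyclic.

\subsection{The Laplacian on $1$-forms}\label{SecHodge}

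For a $1$-form $\alpha$ of Sobolev class $H^1$, set
$$q(\alpha)=\int_X|\dd\alpha|^2+|\dd^*\alpha|^2 .$$
This is the quadratic form of the Hodge Laplacian. In curvature $-1$, Bochner's formula reads
\begin{equation}\label{Bochner}
q(\alpha)=\int_X|\nabla\alpha|^2-|\alpha|^2 .
\end{equation}
It holds for smooth forms, and therefore for all $H^1$ forms by density.

Let $(f_j)_{j\ge0}$ be an orthonormal basis of eigenfunctions, where $f_j$ has eigenvalue $\lambda_j$. By the Hodge decomposition, the forms $\dd f_j$ and $*\dd f_j$ with $j\ge1$ make up an orthogonal basis of the orthogonal complement of the harmonic $1$-forms. Both $\dd f_j$ and $*\dd f_j$ are eigenforms with eigenvalue $\lambda_j$.

\section{Descent to the sphere}\label{SecDescent}

From now on $X$ is hyperelliptic of genus $g\ge2$; this is automatic when $g=2$. Denote by $\iota$ the hyperelliptic involution and by $\pi:X\to S=X/\iota$ the quotient map to the sphere. Let $W\subset S$ be the set of the $2g+2$ branch points.

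\subsection{Parity}

The involution $\iota$ is an orientation-preserving isometry, so it commutes with the Laplacian, with $\dd$ and with $*$. A function or form is \emph{even} if $\iota^*$ fixes it and \emph{odd} if $\iota^*$ changes its sign. Since $S$ is a sphere, $\iota$ acts as $-1$ on $H^1(X;\R)$ and on $H_1(X;\Z)$. In particular, every harmonic $1$-form is odd. Recall that $\lambda^+\ge\lambda_1$ is the smallest positive eigenvalue with an even eigenfunction.

\begin{lem}\label{LemEvenForms}
Every even $1$-form $\alpha$ of class $H^1$ satisfies $q(\alpha)\ge\lambda^+\int_X|\alpha|^2$.
\end{lem}

\begin{proof}
Choose the basis of Section \ref{SecHodge} so that each $f_j$ is even or odd. Then $\dd f_j$ and $*\dd f_j$ have the parity of $f_j$. The form $\alpha$ is orthogonal to all odd forms, including the harmonic ones. Its expansion therefore involves only the forms $\dd f_j$ and $*\dd f_j$ with $f_j$ even and non-constant. Their eigenvalues are at least $\lambda^+$.
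\end{proof}

\subsection{Even eigenfunctions}

The following is Cheng's argument for the sphere \cite{Cheng}. The cone points of $S$ do not affect it.

\begin{prop}\label{PropEven}
We have $\dim E^+\le3$.
\end{prop}

\begin{proof}
Suppose that $\dim E^+\ge4$, and fix $x\in X$ with $\pi(x)\notin W$. There is a non-zero $f\in E^+$ with $f(x)=0$ and $\dd f(x)=0$. Write $f=h\circ\pi$. By (N1), the sets $\{h>0\}$ and $\{h<0\}$ are connected. By (N2), there are at least four sectors around $\pi(x)$, on which the sign of $h$ alternates.

Join two consecutive positive sectors inside $\{h>0\}$. This gives a Jordan curve through $\pi(x)$ contained in $\{h>0\}\cup\{\pi(x)\}$. There is a negative sector on each side of this curve. Hence $\{h<0\}$ is disconnected, a contradiction.
\end{proof}

\subsection{Chambers of an odd function}\label{SecChambers}

By a \emph{piece} we mean a compact connected subsurface $K\subset S\setminus W$ with smooth boundary. The components of $S\setminus K$ are open discs, which we call the \emph{holes} of $K$. A hole is \emph{essential} if it meets $W$. The essential holes define a partition $P(K)$ of $W$. If $K\subset K'$, then $P(K')$ refines $P(K)$. We denote by $\widehat K$ the union of $K$ and its inessential holes. It is again a piece.

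Let $f$ be a continuous odd function on $X$. It vanishes on $\pi^{-1}(W)$. A \emph{chamber} of $f$ is a connected component $U$ of the open set $\pi(\{f\ne0\})\subset S\setminus W$. Above each point of $U$ there is exactly one point where $f>0$. This defines a continuous section
$$s_f:U\to X$$
of $\pi$, which is a homeomorphism onto a nodal domain. The nodal domains of $f$ are the sets $s_f(U)$ and $\iota(s_f(U))$, where $U$ runs over the chambers. If $K\subset U$ is a piece, then $s_f|_K$ extends uniquely to a continuous section over $\widehat K$, because $\pi$ is unramified over the closure of each inessential hole. We denote the image of this extension by $\Sigma(f,K)$. It is a subsurface of $X$ homeomorphic to $\widehat K$.

Every compact subset of $U$ lies in a piece contained in $U$. Since $W$ is finite, one of the partitions $P(K)$ with $K\subset U$ therefore refines all the others. We denote it by $P(U)$, and call its elements the \emph{blocks} of $U$. A piece $K\subset U$ is \emph{full} if $P(K)=P(U)$. Any two full pieces are contained in a third.

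The boundary of a hole of $K\subset U$ lifts by $s_f$ to a closed curve. So each hole contains an even number of branch points. Consequently, \emph{every block has even cardinality, and a chamber has at most $g+1$ blocks}.

\begin{lem}\label{LemTwoBlocks}
If $U$ has at most two blocks, then the nodal domain $s_f(U)$ is elementary.
\end{lem}

\begin{proof}
Two loops in $s_f(U)$ with a common base point project into some piece $K\subset U$. This piece has one or two essential holes, so $\Sigma(f,K)$ is a disc or an annulus. It contains both loops, which therefore commute in $\pi_1(X)$.
\end{proof}

We call a chamber \emph{large} if it has at least three blocks.

\begin{lem}\label{LemUnique}
If $g=2$, then a continuous odd function has at most one large chamber.
\end{lem}

\begin{proof}
Let $U$ be a large chamber and let $K\subset U$ be a full piece. There are three blocks, each with two elements, so every hole of $K$ contains at most two branch points. A piece $K'$ in another chamber is disjoint from $K$, and thus lies in a single hole $V$ of $K$. The set $S\setminus V$ is connected, is disjoint from $K'$, and contains at least four branch points. Hence one element of $P(K')$ has at least four points, and $P(K')$ has at most two elements.
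\end{proof}

\section{From odd functions to even $1$-forms}\label{SecForms}

\subsection{Unit forms on elementary domains}

\begin{lem}\label{LemFrame}
Every elementary open set $D\subset X$ carries a smooth $1$-form $e$ such that $|e|=1$ and $|\nabla e|<1$ at every point of $D$.
\end{lem}

\begin{proof}
The image of $\pi_1(D)$ lies in an infinite cyclic subgroup of $\pi_1(X)$. So the inclusion of $D$ lifts to the corresponding cover of $X$. This cover is a cylinder $\R\times\R/\ell\Z$ with metric
$$\dd r^2+\cosh^2(r)\,\dd t^2,$$
where $r$ is the signed distance to the closed geodesic. Set $\theta=\cosh(r)\,\dd t$. The coframe $(\dd r,\theta)$ is orthonormal, and
$$\nabla\dd r=\tanh(r)\,\theta\otimes\theta .$$
Let $e$ be the pull-back of $\dd r$ to $D$. Then $|e|=1$ and $|\nabla e|=|\tanh r|<1$.
\end{proof}

\subsection{The main inequality}

\begin{prop}\label{PropKey}
Let $f$ be a non-zero smooth odd function on $X$ such that
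$$\int_X|\dd f|^2\le\lambda^+\int_X f^2 .$$
Then $f$ has a large chamber.
\end{prop}

\begin{proof}
Suppose that $f$ has no large chamber. By Lemma \ref{LemTwoBlocks}, every component of $\{f>0\}$ is elementary. On each of them, choose a form $e$ as in Lemma \ref{LemFrame}. The involution exchanges the disjoint open sets $\{f>0\}$ and $\{f<0\}$. We may therefore extend $e$ to $\{f<0\}$ by requiring that
$$\iota^*e=-e .$$
Then $|e|=1$ and $|\nabla e|<1$ throughout $\{f\ne0\}$. Define
$$\alpha=fe\ \text{ on }\{f\neq0\},\qquad \alpha=0\ \text{ on }\{f=0\}.$$
Since $f$ and $e$ are both odd, $\alpha$ is even. Since $|\alpha|=|f|$, the form $\alpha$ is continuous on $X$.

On $\{f\ne0\}$ we have $\nabla\alpha=\dd f\otimes e+f\,\nabla e$. The two terms are orthogonal because $|e|$ is constant. Thus
\begin{equation}\label{Pointwise}
|\nabla\alpha|^2=|\dd f|^2+f^2|\nabla e|^2 .
\end{equation}

Let us check that $\alpha$ is of class $H^1$. By (\ref{Pointwise}), we have $|\nabla\alpha|\le M:=\sup|\dd f|+\sup|f|$ on $\{f\neq0\}$. Along a unit speed geodesic, written in a parallel frame, $\alpha$ is thus a continuous vector-valued function whose derivative has norm at most $M$ wherever the function is non-zero. Such a function is $M$-Lipschitz. Hence $\alpha$ is Lipschitz on $X$. It follows that $\alpha$ is of class $H^1$, and that $\nabla\alpha=0$ almost everywhere on $\{\alpha=0\}$.

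Lemma \ref{LemEvenForms} and formulas (\ref{Bochner}) and (\ref{Pointwise}) now give
$$\lambda^+\int_X f^2\ \le\ q(\alpha)\ =\ \int_{\{f\ne0\}}|\dd f|^2-\int_{\{f\ne0\}}f^2\left(1-|\nabla e|^2\right)\ <\ \int_X|\dd f|^2 .$$
This contradicts the hypothesis.
\end{proof}

\section{Spaces of odd functions}\label{SecSpaces}

This section is purely topological.

\subsection{Boundary classes of a large chamber}

Let $U$ be a large chamber of a continuous odd function $f$. Write the number of its blocks as $k+1$, so that $2\le k\le g$. Choose a full piece $K\subset U$, and let $V_0,\dots,V_k$ be its essential holes. Orient $\partial V_i$ as the boundary of $V_i$, and set
$$\gamma_i=[s_f(\partial V_i)]\in H_1(X;\Z),\qquad B(f,U)=\{\gamma_0,\dots,\gamma_k\}.$$

\begin{lem}\label{LemClasses}
The set $B(f,U)$ does not depend on $K$. Moreover,
$$B(-f,U)=-B(f,U)\neq B(f,U).$$
\end{lem}

\begin{proof}
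For the first claim it suffices to compare two full pieces $K$ and $K'$ with $K$ in the interior of $K'$. Each $V_i$ contains exactly one essential hole $V_i'$ of $K'$, and possibly some inessential ones. Apply $s_f$ to the subsurface $K'\cap\overline{V_i}$. This shows that $s_f(\partial V_i)-s_f(\partial V_i')$ is homologous to a sum of lifts of boundaries of inessential holes. These lifts bound discs in $X$, so $[s_f(\partial V_i)]=[s_f(\partial V'_i)]$.

We have $s_{-f}=\iota\circ s_f$, and $\iota$ acts as $-1$ on $H_1(X;\Z)$. Hence $B(-f,U)=-B(f,U)$.

Finally, consider $\Sigma=\Sigma(f,K)$, whose boundary consists of the curves $s_f(\partial V_i)$. Its complement is
$$X\setminus\Sigma=\iota(\Sigma)\cup\pi^{-1}(V_0)\cup\dots\cup\pi^{-1}(V_k).$$
Each $\pi^{-1}(V_i)$ is connected, because $V_i$ contains a branch point, and its closure meets the connected set $\iota(\Sigma)$. So $X\setminus\Sigma$ is connected.

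Suppose that $\sum n_i\gamma_i=0$. Then the cycle $\sum n_is_f(\partial V_i)$ bounds a $2$-chain whose multiplicity is constant on each of the two components of $X\setminus\partial\Sigma$. This forces $n_0=\dots=n_k$. Since $k\ge2$, no relation $\gamma_0+\gamma_j=0$ is of this form. Thus $-\gamma_0\notin B(f,U)$.
\end{proof}

\subsection{A bound on the dimension}

\begin{prop}\label{PropDimension}
Let $F$ be a finite-dimensional space of continuous odd functions on $X$. Suppose that every non-zero element of $F$ has exactly one large chamber. Then $\dim F\le g-1$.
\end{prop}

\begin{proof}
Let $\mathbb S$ be the unit sphere of $F$ for some Euclidean norm. For $f\in\mathbb S$, let $U(f)$ be its large chamber, let $k(f)+1$ be the number of blocks of $U(f)$, and set $B(f)=B(f,U(f))$. The sphere is the disjoint union of the $g-1$ symmetric sets
$$\mathbb S_k=\{f\in\mathbb S: k(f)=k\},\qquad 2\le k\le g.$$

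We claim that $B$ is locally constant on each $\mathbb S_k$. Let $f\in\mathbb S_k$ and choose a full piece $K\subset U(f)$. Every $f'\in\mathbb S$ close enough to $f$ is positive on the compact set $s_f(K)$. Then $K$ lies in a chamber $U'$ of $f'$, and $s_{f'}=s_f$ on $K$. The partition $P(U')$ refines $P(K)$. So $U'$ is large, and hence $U'=U(f')$. If moreover $f'\in\mathbb S_k$, these two partitions have the same number of elements, so $K$ is full in $U(f')$. Computing with $K$, we get $B(f')=B(f)$. This proves the claim.

From each pair $\{B,-B\}$ of distinct finite subsets of $H_1(X;\Z)$, choose one member and call it positive. Let $\mathbb S_k^+$ be the set of $f\in\mathbb S_k$ such that $B(f)$ is positive, and let $\mathbb S_k^-=-\mathbb S_k^+$. By Lemma \ref{LemClasses}, $\mathbb S_k$ is the disjoint union of $\mathbb S_k^+$ and $\mathbb S_k^-$. By the claim, both sets are open in $\mathbb S_k$. Define $h_k:\mathbb S\to\R$ by
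$$h_k(f)=\operatorname{dist}(f,\mathbb S_k^-)-\operatorname{dist}(f,\mathbb S_k^+),$$
with $h_k=0$ if $\mathbb S_k$ is empty. This function is continuous, satisfies $h_k(-f)=-h_k(f)$, and does not vanish on $\mathbb S_k$.

The map $(h_2,\dots,h_g):\mathbb S\to\R^{g-1}$ therefore commutes with the antipodal map and has no zero. The Borsuk--Ulam theorem gives $\dim F\le g-1$.
\end{proof}

\section{Application to multiplicities}\label{SecApplication}

\subsection{Genus 2}

\begin{thm}\label{ThmOdd}
Let $X$ be a closed hyperbolic surface of genus $2$. The odd eigenfunctions with eigenvalue at most $\lambda^+$ span a space of dimension at most $1$.
\end{thm}

\begin{proof}
Let $F$ be this span. Every $f\in F$ is smooth and odd, and satisfies $\int_X|\dd f|^2\le\lambda^+\int_X f^2$. If $f\neq0$, then $f$ has a large chamber by Proposition \ref{PropKey}, and only one by Lemma \ref{LemUnique}. Proposition \ref{PropDimension} gives $\dim F\le1$.
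\end{proof}

\begin{thm}\label{ThmMain}
Every closed hyperbolic surface $X$ of genus $2$ satisfies $m_1(X)\le4$. Equality requires $\dim E^+=3$ and $\dim E^-=1$.
\end{thm}

\begin{proof}
Since $\lambda_1\le\lambda^+$, Theorem \ref{ThmOdd} gives $\dim E^-\le1$. Proposition \ref{PropEven} gives $\dim E^+\le3$.
\end{proof}

\begin{rem}\label{RemSharp}
Theorem \ref{ThmOdd} is sharp. Take two pairs of pants with all boundary lengths equal to $\varepsilon$, and glue each boundary curve of the first to a boundary curve of the second. The involution $\iota$ reverses each of the three resulting geodesics, so it exchanges the two pairs of pants.

Consider the distance to the union of these geodesics, truncated at $1$ and taken with opposite signs on the two pairs of pants. This function is odd, and its Rayleigh quotient is $O(\varepsilon)$. For small $\varepsilon$, there is thus an odd eigenfunction with eigenvalue less than $\frac14$. By \cite{OR}, every hyperbolic surface of genus $2$ has $\lambda_2>\frac14$. Hence $E=E^-$ has dimension $1$.
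\end{rem}

\subsection{Surfaces on which $\iota$ is a square}

\begin{cor}
Let $X$ be a closed hyperbolic surface of genus $2$ with an isometry $\sigma$, possibly orientation-reversing, such that $\sigma^2=\iota$. Then every first eigenfunction is even, and $m_1(X)\le3$. This bound is attained.
\end{cor}

\begin{proof}
The isometry $\sigma$ commutes with $\iota$, and acts on the real vector space $E^-$ with square $-1$. So $\dim E^-$ is even. It is therefore zero by Theorem \ref{ThmOdd}, and Proposition \ref{PropEven} gives the bound. The Bolza surface $y^2=x(x^4+1)$ has the isometry $\sigma(x,y)=(-x,iy)$, and it has $m_1=3$ by \cite{FBP}.
\end{proof}

The corollary applies to all the curves $y^2=x(x^4+ax^2+1)$ with $a\ne\pm2$, with the same $\sigma$. It also applies to the smooth curves
$$y^2=\prod_{j=1}^3(x-a_j)(\overline{a_j}\,x+1),\qquad\text{with}\quad \sigma(x,y)=\left(-\frac1{\overline x},\ \frac{i\,\overline y}{\overline x^{\,3}}\right),$$
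which form a family of real dimension $3$ in moduli space.

\subsection{Hyperelliptic surfaces of higher genus}

For $g\ge3$, an odd function may have several large chambers. For first eigenfunctions, Courant's theorem takes the place of Lemma \ref{LemUnique}.

\begin{thm}
Every closed hyperelliptic hyperbolic surface $X$ of genus $g\ge2$ satisfies $\dim E^-\le g-1$ and $m_1(X)\le g+2$.
\end{thm}

\begin{proof}
By (N1), a non-zero $f\in E^-$ has exactly one chamber. Since $\lambda_1\le\lambda^+$, this chamber is large by Proposition \ref{PropKey}. Proposition \ref{PropDimension} gives $\dim E^-\le g-1$, and Proposition \ref{PropEven} gives $\dim E^+\le3$.
\end{proof}

\end{document}
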